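# Simple and semisimple groups interpretable in algebraically closed valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite non-abelian definably simple group interpretable in an algebraically closed valued field is definably isomorphic to a simple algebraic group over the valued field or over the residue field. There is no restriction on the characteristic of either field. We also characterise the interpretable groups that have no infinite definable normal abelian subgroup.

## 1. Introduction

Let $K$ be an algebraically closed field with a nontrivial valuation $v$, regarded as a model of ACVF in the language of valued fields. Write $\mathcal O$, $k$ and $\Gamma$ for its valuation ring, residue field and value group. An interpretable group is *definably simple* if it has no proper nontrivial definable normal subgroup. It is *definably semisimple* if it has no infinite definable normal abelian subgroup.

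The following theorems hold in all characteristics.

**Theorem A.** *Every infinite non-abelian definably simple group interpretable in $K$ is definably isomorphic to $\mathbf H(K)$ or $\mathbf H(k)$, for a simple algebraic group $\mathbf H$ of adjoint type.*

**Theorem B.** *A group $G$ interpretable in $K$ is definably semisimple if and only if some definable subgroup of finite index admits a definable homomorphism with finite kernel onto*
$$\mathbf H_1(k)\times U .$$
*Here $\mathbf H_1,\mathbf H_2$ are connected semisimple adjoint groups, possibly trivial, and $U$ is a definable subgroup of $\mathbf H_2(K)$ that is open in the valuation topology.*

**Theorem C.** *Let $G$ be a definable group whose universe is a subset of some $K^N$. There is a definable homomorphism $G\to \mathrm{GL}_m(K)$ whose kernel contains $Z(G)$ and is centralised by a definable subgroup of finite index.*

### Previous results

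Hrushovski and Rideau-Kikuchi [HR] classified the fields interpretable in ACVF and proved structure theorems for abelian groups and stably dominated groups.

Halevi, Hasson and Peterzil [HHP1] proved that definably semisimple groups interpretable in $p$-adically closed fields are linear modulo a finite subgroup. In [HHP2] they also treated power-bounded $T$-convex fields and $V$-minimal fields, which include the models of ACVF of residue characteristic $0$. In these settings a definably semisimple group is, up to finite index and isogeny, the product of a $K$-linear group and a $k$-linear group.

Gismatullin, Halupczok and Macpherson [GHM, Theorem 1.0.1] classified definably simple groups *in the field sort* of 1-h-minimal fields of characteristic $0$. For ACVF of characteristic $p$ they did so under the further assumption $G\le \mathrm{SL}_n(K)$. They identify the linearity assumption and the restriction to the field sort as the two key limitations of their theorem. They also pose the problem of describing the definably semisimple groups.

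Together, [HHP2] and [GHM] give Theorem A when $\operatorname{char}k=0$.

### What is new

Theorems A and B are new whenever $\operatorname{char}k>0$, for example over $\mathbb C_p$ and over the algebraic closure of $\mathbb F_p((t))$. When $\operatorname{char}K>0$ they are new even for groups in the field sort, and so is Theorem C. For ACVF, this removes both limitations in [GHM] and solves the semisimple problem posed there.

### Method

We follow the main idea of [HHP1]. A piece of $G$ that comes from $\Gamma$ or $K/\mathcal O$ should force an infinite normal abelian subgroup. Once such pieces are excluded, conjugation near the identity should linearise the group, with a kernel controlled by dimension and the Baldwin–Saxl lemma.

Both steps need new proofs. In residue characteristic $p$, small balls in $K/\mathcal O$ have non-linear definable endomorphisms coming from Frobenius. We avoid studying these by using stabilisers of generically stable types at two different scales (Sections 3 and 4). In characteristic $p$, definable functions need not be generically differentiable. We replace the adjoint representation by an action on jets with fractional exponents (Section 6).

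Several ingredients have precedents. Choosing a type of maximal rank goes back to Zilber's indecomposability theorem, and is used for abelian groups in [HR]. Comparing a valuation with a coarsening is a technique of [HL]. Acting on jets is the classical way to linearise an algebraic group modulo its centre. The final use of the Tits–Prasad theorem follows [GHM].

## 2. Preliminaries

From now on, *definable* means definable with parameters in $K^{\rm eq}$.

The theory $\mathrm{ACVF}^{\rm eq}$ eliminates $\exists^\infty$ [J], so the hypotheses of our theorems pass to elementary extensions. The conclusions assert the existence of definable objects with first-order properties, so they descend. We therefore assume that $K$ is a monster model.

A *model* is a small elementary submodel, identified with its definable closure. Put $k(A)=k\cap\operatorname{dcl}(A)$ and $\Gamma(A)=\Gamma\cap\operatorname{dcl}(A)$. Symmetric functions show that $k\cap\operatorname{acl}(A)$ is algebraic over the field $k(A)$. A definable set is *$k$-internal* (respectively *$\Gamma$-internal*) if it is in definable bijection with a subset of some $k^m$ (respectively $\Gamma^m$). Both classes are closed under products and definable images.

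We use the following standard facts.

**(F1) Quantifier elimination.** ACVF is model complete and NIP. The sorts $k$ and $\Gamma$ are stably embedded, as an algebraically closed field and a divisible ordered abelian group. Moreover:

* (a) For every definable $h:K\to\Gamma$ there are $a_1,\dots,a_r\in K$ such that, away from these points, $h(x)$ is a piecewise affine function of the $v(x-a_i)$ with rational linear parts. Likewise, for each definable subset of $K$ there is a finite set such that membership is constant on every ball avoiding that finite set.
* (b) Let $M$ be a model. An $M$-definable subset of $K^N$ containing $z$ contains a neighbourhood of $z$ in the algebraic locus of $z$ over $M$. Indeed, a polynomial over $M$ either vanishes on the locus or has constant valuation near $z$. In particular, a Zariski dense definable subgroup of an algebraic group over $K$ is open.

**(F2) Imaginaries** [HHM1]. Let $S_m$ be the set of $\mathcal O$-lattices in $K^m$. Every definable set admits a definable map to some $K^a\times S_m$ with $k$-internal fibres. This follows from elimination of imaginaries in the geometric sorts, by forgetting residue vectors and taking direct sums of lattices. Also, $\operatorname{acl}(M\gamma)=\operatorname{dcl}(M\gamma)$ for a model $M$ and $\gamma\in\Gamma$ [HHM1, Lemma 3.4.12].

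**(F3) Generically stable types** ([HHM2, Proposition 3.13, Proposition 6.11, Corollary 6.12], [HL, §2.9], [HP, §3]). In ACVF these are the stably dominated global types. They are definable, and are closed under tensor products and definable images. Let $r$ be one, defined over a model $M$, and let $c\models r|M$.

* (a) If $c'\in\operatorname{acl}(Mc)$, then $\operatorname{tp}(c'/M)$ extends to an $M$-definable generically stable type.
* (b) If $B\supseteq M$, and $k(Mc)$ and $k(B)$ are algebraically independent over $k(M)$, then $c\models r|B$.
* (c) For each formula $\varphi(x,y)$ there is $l$ such that, whenever $\varphi(x,b)\in r$, at most $l$ terms of a Morley sequence of $r$ over $M$ fail $\varphi(x,b)$.

A tuple $x\in\mathcal O^n$ is *generic in $\mathcal O^n$ over $M$* if its residues are algebraically independent over $k(M)$. This determines a generically stable type. For such $x$, the model $M(x)^{\rm alg}$ has value group $\Gamma(M)$.

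**(F4) Baldwin–Saxl** [Po, Lemma 1.3]. The intersection of a definable family of finite index subgroups has finite index. (The indices are bounded by saturation.) In particular, a definable group whose conjugacy classes are finite has centre of finite index.

**Lemma 2.1.** *Let $X$ be a definable set with no infinite $k$-internal subset. Then at least one of the following holds:*

1. *$X$ is in definable bijection with a subset of some $K^N$;*
2. *$X$ has an infinite $\Gamma$-internal subset;*
3. *an infinite definable subset of $X$ has a definable finite-to-one map to $K/\mathcal O$.*

*Proof.* By (F2) there is a finite-to-one map $X\to K^a\times S_m$, defined over a model $M$.

Suppose first that the component $\eta:X\to K^a$ is finite-to-one. Each $c\in X$ then lies in the model $M(\eta(c))^{\rm alg}$. So $c\in\operatorname{dcl}(My)$ for a field tuple $y\in\operatorname{acl}(Mc)$. The finite set of $Mc$-conjugates of $y$ is coded by a field tuple, and this code is interdefinable with $c$ over $M$. Compactness gives (1).

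Otherwise an infinite definable $X_1\subseteq X$ has a finite-to-one map to $S_m$. Let $V_j=\langle e_1,\dots,e_j\rangle\subseteq K^m$. For $\Lambda\in S_m$ and $i\le j$, let $\Lambda_{ij}$ be the image of $\Lambda\cap V_j$ in $V_j/V_{i-1}$. Each $\Lambda_{ii}$ ranges over a copy of $\Gamma$.

For $i<j$, fix $\Lambda_{i,j-1}$ and $\Lambda_{i+1,j}$. Choose $z\in V_j/V_{i-1}$ that maps into $\Lambda_{i+1,j}$ and maps to a generator of $\Lambda_{jj}$. Then
$$\Lambda_{ij}=\Lambda_{i,j-1}+\mathcal O(z+ce_i),$$
with $ce_i$ unique modulo $\Lambda_{ii}$. So the possible $\Lambda_{ij}$ form a copy of $K/\mathcal O$.

List the $\Lambda_{ij}$ in order of increasing $j-i$, as functions $\lambda_1,\dots,\lambda_s$ on $X_1$. Let $l\geq 0$ be maximal such that $(\lambda_1,\dots,\lambda_l)$ has an infinite fibre. Then $l<s$, and on that fibre $\lambda_{l+1}$ gives a finite-to-one map to $K/\mathcal O$ or to $\Gamma$. The first case is (3). In the second, the last assertion of (F2) provides a definable section over an infinite subset of $\Gamma$, which gives (2). ∎

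## 3. Residual rank and thin sets

For a nonempty definable set $X$, let $w(X)$ be the largest $n$ such that some definable partial map $X\to k^n$ has Zariski dense image. Equivalently, $w(X)$ is the maximum of $\operatorname{trdeg}(k(Mc)/k(M))$, for $c\in X$ and models $M$ over which $X$ is defined.

If $X$ is a quotient of a subset of $K^N$, Abhyankar's inequality gives $w(X)\le N$. It also bounds the dimension of every $\Gamma$-internal subset of $X$ by $N$.

For $\gamma>0$, put $I_\gamma=\{x:v(x)\ge\gamma\}$ and $R_\gamma=\mathcal O/I_\gamma$. The residue map induces $\operatorname{res}:R_\gamma^n\to k^n$.

**Lemma 3.1.** *Suppose that $X\neq\emptyset$ has no infinite $k$-internal subset, and let $n=w(X)$. For some $\gamma>0$, a definable subset of $X$ maps definably onto $R_\gamma^n$.*

*Proof.* Take a finite-to-one map $\xi:X\to K^a\times S_m$. Let $M$ be a model over which $\xi$ and a witness to $w(X)=n$ are defined. For $b\in X$, the field $k(Mb)$ is algebraic over $k(M\xi(b))$. Hence there is an $M$-definable partial map $f$ such that $f(\xi(X))$ is Zariski dense in $k^n$.

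Let $x$ be generic in $\mathcal O^n$ over $M$. The model $M_1=M(x)^{\rm alg}$ contains some $b\in X$ with $f(\xi(b))=\operatorname{res}x$. Write $\xi(b)=(y,B\mathcal O^m)$, with $y\in M_1^a$ and $B\in\mathrm{GL}_m(M_1)$.

Let $v'$ be the coarsening of $v$ by the convex subgroup
$$\{\delta\in\Gamma: |\delta|<\gamma\text{ for all positive }\gamma\in\Gamma(M)\},$$
and let $\mathcal O'\supseteq\mathcal O$ be its valuation ring. Let $\sigma$ be an automorphism of $(K,v)$ fixing $Mb$.

Both $M_1$ and $\sigma M_1$ have value group $\Gamma(M)$. Therefore
$$\mathrm{id},\ \sigma:(M_1,v)\longrightarrow(K,v')$$
are embeddings of valued fields. They are elementary by model completeness, so they extend to imaginaries. They agree on $M$ and on $y$. Also,
$$B^{-1}\sigma(B)\in\mathrm{GL}_m(\mathcal O)\subseteq\mathrm{GL}_m(\mathcal O').$$
Thus they agree on $\xi(b)$, and hence on $f(\xi(b))=\operatorname{res}x$.

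This says that $v'(\sigma x_i-x_i)>0$ for all $i$. So $\sigma x-x\in I_\gamma^n$ for some positive $\gamma\in\Gamma(M)$. By compactness, one $\gamma$ works for all $\sigma$. Consequently $x+I_\gamma^n=\pi(b)$ for an $M$-definable partial map $\pi:X\to R_\gamma^n$.

The image of $\pi$ contains the class of every tuple generic in $\mathcal O^n$ over $M$. In particular it contains $(x+I_{\gamma/2}^n)/I_\gamma^n$, which is in definable bijection with $R_{\gamma/2}^n$. ∎

Let $\Delta$ be a convex subgroup of $\Gamma$ with $0\ne\Delta\ne\Gamma$. Write $\gamma>\Delta$ if $\gamma$ exceeds every element of $\Delta$. Call a definable set $Y$ **$\Delta$-thin** if the image of every definable map $Y\to\Gamma$ meets only finitely many cosets of $\Delta$.

**Lemma 3.2.**

1. *Definable subsets and images of $\Delta$-thin sets are $\Delta$-thin. If a definable map has $\Delta$-thin image and fibres, then its domain is $\Delta$-thin. In particular, products and finite covers of $\Delta$-thin sets are $\Delta$-thin.*
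2. *If $0<\delta\in\Delta$, then $R_\delta$ is $\Delta$-thin.*
3. *If $\gamma>\Delta$, then every $\Delta$-thin subset of $R_\gamma^n$ has finite image in $k^n$.*

*Proof.* (1) The first assertion is clear. Let $Y\to Z$ have thin base and thin fibres $Y_z$, and let $h:Y\to\Gamma$ be definable. Each $h(Y_z)$ is a union of boundedly many points and intervals. Since $\Gamma/\Delta$ is nontrivial and divisible, each of these intervals is bounded and lies, with its endpoints, in one coset of $\Delta$. The isolated points and endpoints are given by finitely many definable partial functions of $z$. As $Z$ is thin, they meet only finitely many cosets.

(2) Pull back a definable map $R_\delta\to\Gamma$ to $\mathcal O$ and apply (F1a). Discard the finitely many cosets of $I_\delta$ containing some $a_i$. On the rest of $\mathcal O$, each $v(x-a_i)$ is constant or lies in $[0,\delta)$. A piecewise affine function of these values meets only finitely many cosets of $\Delta$.

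(3) By projection we may assume $n=1$. If the image in $k$ is infinite, then by (F1a) the preimage of the set in $\mathcal O$ contains the whole residue class of some $a$. On that class, the function $\min(v(x-a),\gamma)$ takes every value in $(0,\gamma]$. This function factors through $R_\gamma$, which contradicts thinness. ∎

**Lemma 3.3.** *A definable map $\theta$ from $\mathcal O^n$ to a $\Delta$-thin set is constant on some coset of $I_\delta^n$, with $0<\delta\in\Delta$.*

*Proof.* Let $\theta$ and its target be defined over a model $M$ whose value group contains an element $>\Delta$. Let $x$ be generic in $\mathcal O^n$ over $M$. Let $\delta_i$ be the infimum of those $\gamma>0$ for which $\theta$ is constant on $x+I_\gamma e_i$. Then $\delta_i\in\Gamma(M)\cup\{\infty\}$, so it does not depend on the choice of generic $x$.

Suppose $\delta_i>\Delta$. Choose $\gamma\in\Gamma(M)$ with $\Delta<\gamma<\delta_i$, and put $M'=M(x_j:j\ne i)^{\rm alg}$. The ball $\beta=x_i+I_\gamma$ meets both
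$$\{y\in\mathcal O:\theta(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_n)=\theta(x)\}$$
and its complement. By (F1a), only finitely many cosets of $I_\gamma$ do so. Thus $\beta\in\operatorname{acl}(M'\theta(x))$.

By Lemma 3.2(1), $\beta$ lies in an $M'$-definable thin subset of $R_\gamma$. Lemma 3.2(3) then gives $\operatorname{res}x_i\in k(M')$, contrary to genericity.

So every $\delta_i$ lies in $\Delta$. Choose a positive $\delta\in\Delta$ greater than all of them. Every point of $x+I_\delta^n$ is generic over $M$. Changing one coordinate at a time shows that $\theta$ is constant on this coset. ∎

## 4. Normal abelian subgroups from $K/\mathcal O$

For generically stable types $q,p$ on a definable group, write $q*p$ for the image of $q\otimes p$ under multiplication, and $q^{-1}$ for the image of $q$ under inversion. These types are generically stable.

**Lemma 4.1.** *Let $G$ be a definable group, let $X\subseteq G$ be definable, and let $\pi:X\to R_\gamma^n$ be a definable surjection, where $\gamma>\Delta$. There is a definable subgroup $H\subseteq XX^{-1}$ with the following property. If $Y\subseteq G$ is $\Delta$-thin, $w(YX)\le n$, and $q$ is a generically stable type on $Y$, then $q^{-1}*q$ concentrates on $H$.*

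*Proof.* Let $G,X,\pi$ be defined over a model $M_0$, and let $x$ be generic in $\mathcal O^n$ over $M_0$. The model $M_0(x)^{\rm alg}$ contains a preimage of $x+I_\gamma^n$ under $\pi$. By (F3a), its type extends to an $M_0$-definable generically stable type $p$ on $X$. The image of $p$ under $\operatorname{res}\circ\pi$ is the generic type of $k^n$.

The set $D=\{g\in G:gX\in p\}$ is definable. Put $H=\{h\in G:hD=D\}$. This definable subgroup contains every $h$ with $hp=p$. Since $1\in D$, each $h\in H$ satisfies $hX\in p$, so $hX\cap X\ne\emptyset$. Hence $H\subseteq XX^{-1}$.

Let $Y,q$ be as in the statement, defined over a model $M\supseteq M_0$. It suffices to prove
$$ap=q*p\qquad\text{for every }a\models q|M, \tag{1}$$
since then $a^{-1}a'\in H$ for all realisations $a,a'$ of $q|M$.

Let $B\supseteq Ma$ be small and let $b\models p|B$. Put $c=ab$ and $s=\operatorname{res}\pi(b)$. Then $c\models(q*p)|M$, and the $n$ coordinates of $s$ are algebraically independent over $k(B)$.

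The set $Y^{-1}c\cap X$ is $Mc$-definable, is thin, and contains $b$. By Lemma 3.2(3), its image under $\operatorname{res}\circ\pi$ is finite. Thus $s$ is algebraic over $k(Mc)$. On the other hand,
$$\operatorname{trdeg}(k(Mc)/k(M))\le w(YX)\le n.$$
It follows that $k(Mc)$ is algebraic over $k(M)(s)$. So $k(Mc)$ is independent from $k(B)$ over $k(M)$, and (F3b) gives $c\models(q*p)|B$. Since $B$ was arbitrary, (1) follows. ∎

The next lemma is a variant of the Baldwin–Saxl argument.

**Lemma 4.2.** *If a generically stable type $r$ concentrates on each member of a definable family of subgroups, then it concentrates on their intersection.*

*Proof.* Suppose not, and take a Morley sequence $(z_i)_{i<\omega}$ of $r$ over a model defining $r$ and the family. For each $i$, choose a member $H_i$ of the family with $z_i\notin H_i$.

By (F3c), each $H_i$ omits at most $l$ terms of the sequence, with $l$ independent of $i$. By Ramsey's theorem we may pass to a subsequence in which $z_j\in H_i$ whenever $j\ne i$. For finite $J\subseteq\omega$, the ordered product $\prod_{j\in J}z_j$ then lies in $H_i$ exactly when $i\notin J$. This contradicts NIP. ∎

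**Proposition 4.3.** *Let $C$ be a definable normal subgroup of a definable group $G$. Suppose that $C$ has no infinite $k$-internal subset, and that an infinite definable subset of $C$ has a definable finite-to-one map $j$ to $K/\mathcal O$. Then $C$ contains an infinite definable abelian subgroup that is normal in $G$.*

*Proof.* For $\gamma>0$, put $o(\gamma)=\{\delta\in\Gamma:m|\delta|<\gamma\text{ for all }m\in\mathbb N\}$. This is a proper convex subgroup, and it is nonzero by saturation.

*Step 1: two scales.* Let $n=w(C)$. By Lemma 3.1, choose $X\subseteq C$ and a definable surjection $\pi:X\to R_\gamma^n$. Put $\Delta=o(\gamma)$.

Let $n'$ be the maximum of $w$ on nonempty $\Delta$-thin subsets of $C$. By Lemma 3.1 again, some $\Delta$-thin $X'\subseteq C$ maps definably onto $R_{\gamma'}^{n'}$. Decreasing $\gamma'$, we may assume $\gamma'\in\Delta$. Put $\Delta'=o(\gamma')\subseteq\Delta$.

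*Step 2: a type on a $\Delta'$-thin set.* The image of $j$ is infinite. By (F1a), its preimage in $K$ contains a ball strictly larger than a coset of $\mathcal O$. So the image contains a set $(a+t^{-1}\mathcal O)/\mathcal O$ with $0<v(t)\in\Delta'$. The preimage $Y$ of this set under $j$ is $\Delta'$-thin by Lemma 3.2.

Take $x$ generic in $\mathcal O$ over a model defining these data, and take $y\in Y$ with $j(y)=a+t^{-1}x+\mathcal O$. By (F3a), $y$ gives a nonalgebraic generically stable type $q$ on $Y$. The type $r=q^{-1}*q$ is also nonalgebraic.

*Step 3: a thin normal subgroup.* Apply Lemma 4.1 to $X'$ and $\Delta'$. The resulting subgroup $H\subseteq X'X'^{-1}$ is $\Delta$-thin.

For each $g\in G$, the set $gYg^{-1}$ is $\Delta'$-thin. The set $gYg^{-1}X'\subseteq C$ is $\Delta$-thin, so $w(gYg^{-1}X')\le n'$. Hence $grg^{-1}$ concentrates on $H$. By Lemma 4.2, $r$ concentrates on
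$$A=\bigcap_{g\in G}g^{-1}Hg .$$
This subgroup of $C$ is definable, $\Delta$-thin and normal in $G$.

*Step 4: $r$ concentrates on $C_C(z)$ for every $z\in A$.* Let $\pi$ be defined over a model $M$. For each $x\in\mathcal O^n$, the fibre $\pi^{-1}(x+I_\gamma^n)$ meets the model $M(x)^{\rm alg}$. By compactness there is a definable family of nonempty finite sets $F(x)\subseteq\pi^{-1}(x+I_\gamma^n)$, of size at most some $l$. Put
$$\theta(x)=\{bzb^{-1}:b\in F(x)\}.$$
The nonempty subsets of $A$ of size at most $l$ form a definable image of $A^l$, hence a $\Delta$-thin set. By Lemma 3.3, $\theta$ is constant on a coset $E$ of $I_\delta^n$, with $0<\delta\in\Delta$.

Fix $x_0\in E$ and $b_0\in F(x_0)$. For every $x\in E$, the set $F(x)$ meets $b_0C_C(z)$. Therefore
$$X_z=\{u\in C_C(z):b_0u\in X,\ \pi(b_0u)\in E/I_\gamma^n\}$$
maps definably onto $E/I_\gamma^n$, which is a copy of $R_{\gamma-\delta}^n$.

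We have $\gamma-\delta>\Delta$, the set $Y$ is $\Delta$-thin, and $w(YX_z)\le w(C)=n$. By Lemma 4.1, $r$ concentrates on $X_zX_z^{-1}\subseteq C_C(z)$.

*Conclusion.* By Step 4 and Lemma 4.2, $r$ concentrates on $C_C(A)$. It therefore concentrates on $A\cap C_C(A)=Z(A)$. Since $r$ is nonalgebraic, $Z(A)$ is infinite. It is abelian and normal in $G$. ∎

## 5. The value group and the residue field

The next statement is proved in [HHP1] and [HHP2] for the fields considered there. The following proof does not depend on the characteristic.

**Proposition 5.1.** *If a definable group $G$ has an infinite $\Gamma$-internal subset, then some definable subgroup of finite index has infinite centre.*

*Proof.* Let $n\ge1$ be the maximal dimension of a $\Gamma$-internal subset of $G$. There is a definable injection $f:I\to G$ from an open box $I\subseteq\Gamma^n$.

Take any such $f$ and any $g\in G$. The set $f(I)gf(I)$ is $\Gamma$-internal, so we may identify it with a subset of $\Gamma^m$ of dimension at most $n$. On some open box, the map $(x,y)\mapsto f(x)gf(y)$ has the form $Ax+By+c$, with rational matrices $A,B$. Both matrices are injective, and $(A\ B)$ has rank at most $n$. Thus $A=BT$ for some $T\in\mathrm{GL}_n(\mathbb Q)$. For $(x,y)$ in a smaller box and $u$ near $0$, we get
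$$f(x+u)\,g\,f(y)=f(x)\,g\,f(y+Tu). \tag{2}$$

Taking $g=1$ shows that $\phi(u)=f(x)^{-1}f(x+u)$ is independent of $x$ in a small box. Hence, on a small open box $J$ around $0$, the map $\phi$ is injective and satisfies $\phi(u+u')=\phi(u)\phi(u')$ whenever $u,u',u+u'\in J$.

Apply (2) with $\phi$ in place of $f$, and cancel $\phi(x)$ and $\phi(y)$. For each $g\in G$ we obtain a unique $T_g\in\mathrm{GL}_n(\mathbb Q)$ such that
$$g^{-1}\phi(u)g=\phi(T_gu)\qquad\text{for }u\text{ near }0.$$
The map $g\mapsto T_g$ is an antihomomorphism. Its kernel $G_0$ is definable and has countable index, so it has finite index by saturation. It contains $\phi(J)$.

For $g\in G_0$, consider the definable set of $u\in J$ such that $\phi(u)$ commutes with $g$. Membership is unchanged by adding sufficiently small elements, so this set is open and closed in $J$. It contains $0$, so it equals $J$ by definable connectedness. Thus $\phi(J)\subseteq Z(G_0)$. ∎

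**Lemma 5.2.** *Every definable group $G$ has a connected $k$-internal definable normal subgroup $G_k$ such that each $k$-internal subset of $G$ meets only finitely many cosets of $G_k$.*

*Proof.* This is the usual indecomposability argument. The Morley ranks of $k$-internal subsets of $G$ are bounded by $w(G)$. Choose such a subset $X$ of maximal rank $n$ and degree one, with global generic type $p$. The stabiliser $S=\{g:gp=p\}=\{g:gX\in p\}$ is definable. It lies in $XX^{-1}$, so it is $k$-internal.

Let $Y\subseteq G$ be $k$-internal, and work over a model $M$ defining all the data. For $a\in Y$ and $b\models p|Ma$, maximality gives
$$n=\operatorname{RM}(ab/Ma)\le\operatorname{RM}(ab/M)\le n.$$
So $ap$ is the nonforking extension of a type over $M$ on the stable set $YX$. Hence $ap$, and therefore the coset $aS$, is $M$-definable. By compactness, $Y$ meets only finitely many cosets of $S$.

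Put $G_k=S^0$. It contains every connected $k$-internal subgroup of $G$, so it is normal. ∎

## 6. Linear representations: proof of Theorem C

### Fractional jets

Let $e,e'$ denote powers of the characteristic exponent of $K$. Thus $e=e'=1$ in characteristic $0$.

Consider germs at $0$ of definable functions $K^d\to K$, and put $v(x)=\min_i v(x_i)$. For rational $r>0$, write $\operatorname{ord}f\ge r$ if there is $c\in\Gamma$ such that
$$v(f(x))\ge r\,v(x)+c\qquad\text{for all }x\text{ near }0.$$
For fixed $r$, this condition is definable in families.

Let $\mathcal T$ be the $K$-algebra of germs $f$ such that, for every $r$, some polynomial $P$ satisfies $\operatorname{ord}(f-P)\ge r$. Put $\mathcal T_e=\{f:f^e\in\mathcal T\}$, which is also a $K$-algebra.

**Lemma 6.1.**

1. *The subspace $\{f\in\mathcal T_e:\operatorname{ord}f\ge r\}$ has finite codimension in $\mathcal T_e$.*
2. *Let $h\in(\mathcal T_{e'})^d$ satisfy $h(0)=0$. If $\operatorname{ord}f\ge r$, then $\operatorname{ord}(f\circ h)\ge r/e'$. If $f\in\mathcal T_e$, then $f\circ h\in\mathcal T_{ee'}$.*
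3. *A definable germ with $\operatorname{ord}f\ge r$ for all $r$ is zero.*

*Proof.* (1) The quotient is spanned by the monomials $x^{\alpha/e}$ with $|\alpha|<er$.

(2) Each $h_i^{e'}$ lies in $\mathcal T$ and vanishes at $0$, so $\operatorname{ord}h_i\ge1/e'$. This gives the first assertion. If $\operatorname{ord}(f^e-P)\ge r$, it follows that
$$\operatorname{ord}\big((f\circ h)^{ee'}-P(h)^{e'}\big)\ge r.$$
The germ $P(h)^{e'}$ is a polynomial in the $h_i^{e'}$, so it lies in $\mathcal T$. As $r$ is arbitrary, the second assertion follows.

(3) The function $\mu(\gamma)=\inf\{v(f(x)):v(x)=\gamma\}$ is definable. So it is eventually $+\infty$, eventually $-\infty$, or eventually affine with rational slope. The hypothesis excludes the last two cases. It also gives $f(0)=0$. ∎

### Charts

Let $G\subseteq K^N$ be a group defined over a model $M$. Let $d$ be the dimension of its Zariski closure. If $d=0$, then $G$ is finite and Theorem C is trivial, so assume $d>0$. In this section, $b\in G$ is *generic* over a field $F\supseteq M$ if $\operatorname{trdeg}(F(b)/F)=d$.

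Let $b$ be generic over $M$. Its locus is a component of the Zariski closure of $G$, and $b$ lies on no other component. By (F1b), $G$ coincides with this locus near $b$.

Since $M$ is perfect, some $d$ coordinates of $b$ form a separating transcendence basis of $M(b)/M$. By the henselian implicit function theorem, these coordinates, translated to vanish at $b$, give a definable homeomorphism $\chi_b$ from a neighbourhood of $b$ in $G$ to a neighbourhood of $0$ in $K^d$. Fix such a chart for each generic $b$.

Suppose that $f:G\to K$ is defined over a model $M'\supseteq M$, that $b$ is generic over $M'$, and that $y=f(b)^e$ is separably algebraic over $M'(b)$. The locus $W$ of $(b,y)$ over $M'$ is then étale at $(b,y)$ over the chosen $d$ coordinates. By the implicit function theorem, the local inverse of this projection has coordinates in $\mathcal T$. By (F1b), the graph of $f^e$ contains a neighbourhood of $(b,y)$ in $W$. Hence
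$$f\circ\chi_b^{-1}\in\mathcal T_e .$$
In particular, $f$ is continuous at $b$.

For $x,y\in G$, the coordinates of $xy$ are algebraic over $M(x,y)$. Their degrees are bounded independently of $x,y$, by compactness. So there is a single $e_0$ with the following property.

> $(*)$ If $\tau$ is left or right translation by $u\in G$, and $b$ is generic over $M(u)$, then $\tau$ is continuous at $b$ and $\chi_{\tau(b)}\circ\tau\circ\chi_b^{-1}\in(\mathcal T_{e_0})^d$.

### The representation

Fix $a\in G$ generic over $M$. For $g\in G$, put $g'=a^{-1}g^{-1}a$ and $c_g(x)=gxg'$. The maps $c_g$ form an action of $G$ fixing $a$. This is the conjugation action, transported from the identity to $a$.

Choose $u\in G$ generic over $M(a,g)$ and put $t=gu^{-1}$. Then $c_g$ is the composite of three translations,
$$x\longmapsto ux\longmapsto uxg'\longmapsto tuxg'.$$
The point $a$ is generic over $M(u)$, and $ua$ is generic over $M(g')$. Since $t$ is generic over $M(a)$, the point $uag'=t^{-1}a$ is generic over $M(t)$. So $(*)$ applies to all three translations.

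Regard $c_g$ as a germ at $0\in K^d$ through $\chi_a$. By Lemma 6.1(2),
$$c_g\in(\mathcal T_e)^d\quad\text{for every }g\in G,\qquad\text{where } e=e_0^3.$$

Let $G$ act on definable germs by $g\cdot f=f\circ c_{g^{-1}}$. Let $V\subseteq\mathcal T_e$ be the $K$-span of all translates of the coordinate functions $x_1,\dots,x_d$. For integers $r\ge1$, put
$$V_r=\{f\in V:\operatorname{ord}(h\cdot f)\ge r\text{ for all }h\in G\}.$$
These subspaces are $G$-invariant and decreasing. By Lemma 6.1(2), $V_r$ contains every $f\in V$ with $\operatorname{ord}f\ge er$. So $V/V_r$ is finite-dimensional by Lemma 6.1(1). By Lemma 6.1(3), $\bigcap_rV_r=0$.

The representation $\rho_r$ of $G$ on $V/V_r$ is definable. To see this, choose $f_1,\dots,f_m\in V$ lifting a basis. Then $\rho_r(g)$ is the unique matrix $(a_{ij})$ such that
$$\operatorname{ord}\Big(h\cdot\big(g\cdot f_j-\sum_i a_{ij}f_i\big)\Big)\ge r\qquad\text{for all }h\in G\text{ and all }j.$$
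This is a first-order condition.

The kernels of the $\rho_r$ form a decreasing chain. Their intersection is the definable subgroup
$$Q=\{g\in G:c_g\text{ is the identity near }a\}.$$
By saturation, $Q=\ker\rho_r$ for some $r$.

Clearly $Z(G)\subseteq Q$. If $g\in Q$, then $g$ commutes with $xa^{-1}$ for all $x\in G$ near $a$. Hence $\dim C_G(g)=d$. By additivity of dimension, the conjugacy class of $g$ is a zero-dimensional subset of $K^N$, so it is finite. By (F4), $C_G(Q)$ has finite index in $G$. This proves Theorem C. ∎

## 7. Proofs of Theorems A and B

**Lemma 7.1.** *Let $G$ be definably semisimple. Let $P$ be a definable subgroup whose normaliser has finite index in $G$. If all conjugacy classes of the group $P$ are finite, then $P$ is finite.*

*Proof.* Suppose $P$ is infinite. By (F4), we may replace $P$ by its centre. Let $G_0$ be the normal core of $N_G(P)$. Then $P\cap G_0$ is infinite and abelian, and it has finitely many $G$-conjugates, all normal in $G_0$.

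Choose a minimal infinite intersection $B$ of these conjugates. The distinct conjugates $B_1,\dots,B_s$ of $B$ have finite pairwise intersections. These intersections generate a finite normal subgroup $F$ of $G_0$.

The definable group $P'=B_1\cdots B_s$ is normal in $G$, and $P'/F$ is abelian. So $P'$ has finite conjugacy classes. By (F4), $Z(P')$ is infinite, which contradicts definable semisimplicity. ∎

**Proof of Theorem B.** Suppose that $G$ is definably semisimple. Take $G_k$ from Lemma 5.2 and put $C=C_G(G_k)$.

*The residue field factor.* By the Weil–Hrushovski theorem [Po, Chapter 4], a $k$-internal group is definably isomorphic to an algebraic group over $k$. The centre of $G_k$ is normal in $G$, so it is finite, and therefore $G_k$ is linear. If the radical of $G_k$ were nontrivial, the last nontrivial term of its derived series would be an infinite definable normal abelian subgroup of $G$. Hence $G_k$ is semisimple. Let $\mathbf H_1$ be its adjoint group.

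The group $G/C$ is a definable group of automorphisms of $G_k$. It is $k$-internal, by stable embeddedness and elimination of imaginaries in $k$. So $G_k\rtimes(G/C)^0$ is a connected algebraic group with $G_k$ as a normal semisimple subgroup. Such a group acts on that subgroup by inner automorphisms. It follows that $G_kC$ has finite index in $G$. In particular, every normal subgroup of $C$ has normaliser of finite index in $G$.

*Reduction of $C$ to the field sort.* Since $C\cap G_k$ is finite, Lemma 5.2 shows that $C$ has no infinite $k$-internal subset. Apply Lemma 2.1 to $C$. Case (2) is excluded by Proposition 5.1 and Lemma 7.1. Case (3) is excluded by Proposition 4.3. Hence $C$ is definably isomorphic to a group in the field sort.

*The valued field factor.* Let $\rho:C\to\mathrm{GL}_m(K)$ be given by Theorem C. Its kernel is finite by Lemma 7.1. Let $\mathbf L$ be the Zariski closure of $\rho(C)$. By (F1b), $\rho(C)$ is open in $\mathbf L(K)$.

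If $\mathbf L^0$ were not semisimple, then $\mathbf L$ would have a closed normal abelian subgroup of positive dimension. This subgroup would meet the open subgroup $\rho(C)$ in an infinite set. Its preimage would be an infinite definable normal subgroup of $C$ that is finite-by-abelian, contradicting Lemma 7.1. So $\mathbf L^0$ is semisimple. Let $\mathbf H_2$ be its adjoint group.

Put $C_0=\rho^{-1}(\mathbf L^0(K))$. Its image $U$ in $\mathbf H_2(K)$ is definable and Zariski dense, hence open. The maps $G_k\to\mathbf H_1(k)$ and $C_0\to U$ are surjective with finite kernels. Both are trivial on $G_k\cap C_0$, because this subgroup is central in both groups and the targets have trivial centre. They therefore combine to a definable surjective homomorphism
$$G_kC_0\longrightarrow\mathbf H_1(k)\times U$$
with finite kernel. Its domain has finite index in $G$.

*The converse.* Suppose such a homomorphism exists. An infinite normal abelian subgroup of $G$ would give an infinite normal abelian subgroup of $\mathbf H_1(k)\times U$. Since $U$ is Zariski dense in $\mathbf H_2$, the Zariski closures of its two projections would be normal abelian subgroups of $\mathbf H_1$ and $\mathbf H_2$. Both are trivial, a contradiction. ∎

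We need one more published result.

**Tits–Prasad theorem** [Pr]. *Let $F$ be a field with a nontrivial henselian real-valued valuation, and let $\mathbf H$ be a connected semisimple almost $F$-simple group. Then every proper open subgroup of $\mathbf H(F)^+$ is bounded.*

For algebraically closed $F$ we have $\mathbf H(F)^+=\mathbf H(F)$. A simple adjoint group has a matrix realisation over the prime field, and every completion of ACVF has a real-valued model. Transferring the theorem one definable family at a time, we see that every proper open definable subgroup of $\mathbf H(K)$ is bounded, for $\mathbf H$ simple adjoint.

**Proof of Theorem A.** Let $G$ be infinite, non-abelian and definably simple. Then $G$ is definably semisimple. It has no proper definable subgroup of finite index and no nontrivial finite normal subgroup. By Theorem B, it is definably isomorphic to $\mathbf H_1(k)\times U$, and one of the two factors must be trivial.

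An adjoint semisimple group is a direct product of simple adjoint groups. If $G\cong\mathbf H_1(k)$, there can be only one factor, and we are done.

Suppose $G\cong U$. The open subgroup $U$ meets each simple factor of $\mathbf H_2$ in an infinite normal subgroup. Hence $\mathbf H_2$ is simple. Embed it in some $\mathrm{SL}_m$.

If $U\ne\mathbf H_2(K)$, then $U$ is bounded. So there is $\gamma\ge0$ such that all entries of elements of $U$ have valuation at least $-\gamma$. For $\delta>0$, consider the infinite definable subgroup
$$U_\delta=\{g\in U:\text{all entries of }g-1\text{ lie in }I_\delta\}.$$
Choose $\delta$ large enough that $U_\delta\ne U$. The normal core of $U_\delta$ in $U$ is definable and proper, and it contains $U_{\delta+2\gamma}$. This contradicts definable simplicity. Therefore $U=\mathbf H_2(K)$. ∎
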